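\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\step}[2]{\par\medskip\noindent$\diamond$ {\sc Step #1}: #2.\par\noindent}

\title[The Migdal--Kadanoff spin glass]{Universality of the stiffness exponent\\ in the Migdal--Kadanoff spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The scaling theory of spin glasses postulates a zero-temperature fixed point: the effective coupling at distance $L$ should behave like $L^\theta$ times a universal random variable. We prove this on every Migdal--Kadanoff lattice. At zero temperature, the fixed point attracts all symmetric couplings with a bounded density. When $\theta>0$, we characterize its domain of attraction among all symmetric couplings and at all temperatures. No moment is assumed. On the classical lattices, with two bonds per branch, we show that $\theta>0$ exactly when there are at least three branches. The proof adapts the forward-backward contraction argument of Calvez, Poyato and Santambrogio for Fisher's infinitesimal model, and combines it with an isoperimetric inequality for monotone sets.
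\end{abstract}

\maketitle

\section{Introduction}

Fix integers $b,s\geq2$ and an inverse temperature $\beta>0$. This paper concerns the recursion
\begin{equation}\label{E-rec}
J_{n+1}\overset{\rm law}{=}\sum_{i=1}^b\frac1\beta\artanh\prod_{j=1}^s\tanh(\beta J_n^{ij}),
\end{equation}
where the $J_n^{ij}$ are independent copies of $J_n$. We include the limit $\beta=\infty$, which reads
\begin{equation}\label{E-rec0}
J_{n+1}\overset{\rm law}{=}\sum_{i=1}^b\Big(\prod_{j=1}^s\sgn J_n^{ij}\Big)\min_{j\leq s}|J_n^{ij}|.
\end{equation}
These are the Migdal--Kadanoff equations for the Ising spin glass in dimension $d:=1+\log b/\log s$. They are exact on the graph obtained from one bond by replacing, $n$ times over, each bond with $b$ parallel branches of $s$ bonds. If the bonds of that graph carry independent copies of $J_0$, then $J_n$ is the effective coupling between its two poles, which lie at distance $L=s^n$. Thus $2J_n$ is the free energy of a domain wall, and $\tanh(\beta J_n)$ is the correlation of the two polar spins. We say that the model is \emph{ordered} if $|J_n|\to\infty$ in probability.

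We write $\nu_n$ for the law of $J_n$, and we assume throughout that
\begin{equation}\label{H1}\tag{H1}
\nu_0\ \text{is symmetric.}
\end{equation}
Then \eqref{E-rec0} becomes $\nu_{n+1}=\cR\nu_n$ with $\cR\nu:=(\cS\nu)^{*b}$, where $\cS\nu$ is the law of one branch. Let $a\cdot\nu$ denote the dilation of $\nu$ by a factor $a$. Self-similar solutions come from the nonlinear eigenproblem
\begin{equation}\label{E-eig}
\cR\mu=\lambda\cdot\mu,\qquad \lambda=s^\theta,
\end{equation}
and $\theta$ is called the \emph{stiffness exponent}. The prediction originating in \cite{SY,BM} is that \eqref{E-eig} has a distinguished solution which attracts continuous couplings, that this solution governs the ordered phase, and that the sign of $\theta$ decides whether such a phase exists. Our aim is to prove it.

For a law $\mu$ with density $f_\mu$ and quantile function $Q_\mu$, we call $I_\mu:=f_\mu\circ Q_\mu$ its \emph{profile}. Let $\cL$ be the set of symmetric laws with a log-concave density. Contraction will be measured by
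\begin{equation}\label{E-D}
\mathsf D(\mu,\nu):=\Big\Vert\log\frac{I_\mu}{I_\nu}\Big\Vert_\alpha,\qquad
\Vert\phi\Vert_\alpha:=\sup_{u,v\in(0,1)}\frac{|\phi(u)-\phi(v)|}{2+\alpha V(u)+\alpha V(v)},
\end{equation}
where $V(u):=u^{-1/2}+(1-u)^{-1/2}$ and $\alpha>0$. This is a bounded distance on $\cL$ modulo dilations.

\begin{theorem}\label{T-main}
For all $b,s\geq2$, and under \eqref{H1}, we have the following.
\begin{enumerate}[label=(\roman*)]
\item {\rm({\bf Existence of the fixed point})}\\
Problem \eqref{E-eig} has exactly one solution $(\lambda,\mu_*)$ with $\mu_*\in\cL$ of variance one. The density of $\mu_*$ is positive on $\R$.
\item {\rm({\bf One-step contraction})}\\
There are $\alpha>0$, $q<1$ and $n_0$ such that, for all $\mu,\nu\in\cL$ and $n\geq n_0$,
$$\mathsf D(\cR^{n+1}\mu,\cR^{n+1}\nu)\leq q\,\mathsf D(\cR^n\mu,\cR^n\nu).$$
\item {\rm({\bf Universality at zero temperature})}\\
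If $\beta=\infty$ and $\nu_0$ has a bounded density, then
\begin{equation}\label{E-conv}
L^{-\theta}J_n\longrightarrow\Upsilon\cdot\mu_*\quad\text{in law, for some }\Upsilon\in(0,\infty).
\end{equation}
\item {\rm({\bf Universality in the ordered phase})}\\
Let $\theta>0$, let $\beta\in(0,\infty]$, and let $\nu_0$ be any symmetric law. Then \eqref{E-conv} holds if and only if
\begin{equation}\label{H2}\tag{H2}
\inf_n\,\sup_y\,\PP(y<J_n\leq y+1)=0.
\end{equation}
If $\nu_0$ has no atoms, this is the case for all large $\beta$, including $\beta=\infty$. If $b$ is even, \eqref{H2} holds if and only if the model is ordered.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T-phase}
The exponent $\theta$ of Theorem \ref{T-main} has the following properties. In (ii) and (iii), $\nu_0$ has a bounded, symmetric and unimodal density.
\begin{enumerate}[label=(\roman*)]
\item {\rm({\bf Sign of the exponent})}\\
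We have $\frac{d-3}2<\theta<\frac{d-2}2$. For $s=2$, we have $\theta<0$ if $b=2$, and $\theta>0$ if $b\geq3$.
\item {\rm({\bf Positive stiffness})}\\
If $\theta>0$, there is $\beta_c\in(0,\infty)$ such that \eqref{E-conv} holds for $\beta>\beta_c$, and the model is not ordered for $\beta\leq\beta_c$.
\item {\rm({\bf Non-positive stiffness})}\\
If $\theta\leq0$, the model is never ordered. If $\theta<0$, the correlation length $\ell(\beta):=\min\{s^n:\E\tanh^2(\beta J_n)\leq\frac12\}$ satisfies $\ell(\beta)=\beta^{1/|\theta|+o(1)}$ as $\beta\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}[Three dimensions]
Take $s=2$ and $b=4$. For every symmetric law, discrete or not, and at every temperature, either the model is not ordered or \eqref{E-conv} holds.
\end{remark}

\begin{remark}[Uniqueness]
By Theorem \ref{T-main}(iii)--(iv), the dilations of $\mu_*$ are the only symmetric solutions of \eqref{E-eig} with a bounded density, whatever the eigenvalue. If $\theta>0$, they are also the only symmetric solutions without atoms.
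\end{remark}

\begin{remark}[Scope]
Some regularity is necessary in Theorem \ref{T-main}(iii). Indeed, \eqref{E-rec0} preserves integer couplings, and these cannot satisfy \eqref{E-conv} if $\theta\leq0$. For odd $b$, we deduce \eqref{H2} from order only for unimodal densities. We do not treat asymmetric couplings or the critical behavior at $\beta_c$.
\end{remark}

\medskip
\noindent{\bf Bibliographical notes}.
\smallskip

The recursion was applied to spin glasses by {\sc Southern} and {\sc Young} \cite{SY}. Its zero-temperature fixed point is the basic example behind the scaling, or droplet, theory of {\sc Bray} and {\sc Moore} \cite{BM} and of {\sc Fisher} and {\sc Huse} \cite{FH}. For $s=2$, numerical iteration gives $\theta\approx-0.28$ when $b=2$ and $\theta\approx0.25$ when $b=4$. The dependence on the law of the couplings is studied numerically in \cite{AMMP}, where the exceptional role of quantized couplings is pointed out.

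On the rigorous side, {\sc Collet} and {\sc Eckmann} \cite{CE} analyzed \eqref{E-rec} for a large number of branches. Recently, {\sc Pei} \cite{P} proved order at positive temperature on the three-dimensional lattice $s=2$, $b=4$; see that paper for further references. Order asserts that $|J_n|$ diverges, whereas \eqref{E-conv} gives its exact rate and limit law. To our knowledge, the existence and universality of that rate and law were open, in particular in dimensions two and three.

\medskip
\noindent{\bf Methodological notes}.
\smallskip

\noindent\emph{From the sum back to its terms.} The main idea comes from {\sc Calvez}, {\sc Poyato} and {\sc Santambrogio} \cite{CPS}; see also \cite{KMP}. They study a homogeneous, non-monotone operator from population genetics, made of a self-convolution and a selection step. They propagate log-concavity, condition the parents on their offspring, and couple these conditional laws with a uniform bound on the $\ell_1$ displacement. By duality, this contracts a projective distance forward in time.

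Here the parents are the $b$ branches and the selection is $\cS$. We apply the argument to the logarithmic derivative $\log T'$ of the monotone map $T$ between two laws, because $\cS$ leaves $T$ unchanged. The $\ell_1$ displacement of the parents now equals that of the offspring, so duality only gives a Markov kernel, with no factor below one. Strict contraction comes from the mixing of that kernel.

\smallskip
\noindent\emph{Beyond log-concavity.} For general couplings we compare $\nu_n$ with $\mu_*$ at a finite resolution. The difficulty is that naive estimates lose a factor $b$ in resolution at each step, while $J_n$ only grows by $\lambda$. Lemma \ref{L-iso} avoids this loss. Its proof is a compression argument in the spirit of {\sc Bollob\'as} and {\sc Leader} \cite{BL}. For the exact comparison of convolutions with a log-concave factor, see \cite{LT}.

\medskip
\noindent{\bf Organization of the paper}.
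\smallskip

Section \ref{S-contraction} proves Theorem \ref{T-main}(i)--(ii). Section \ref{S-iso} contains the isoperimetric lemma, and Section \ref{S-coarse} turns it into bounds that propagate along \eqref{E-rec}. Theorem \ref{T-main}(iii)--(iv) is proved in Section \ref{S-conv}. Theorem \ref{T-phase} is proved in Section \ref{S-phase}, with one computation left to Appendix \ref{A-three}.

\medskip
\noindent{\bf Notation}.
\smallskip

\noindent$\bullet$ {\bf(Laws)} $F_\nu$ is the distribution function of $\nu$, and $\mu\preceq\nu$ means that $Q_\nu-Q_\mu$ is nondecreasing. Constants $c,C>0$ may change from line to line.

\smallskip
\noindent$\bullet$ {\bf(Branches)} Set $\pi(u):=\frac12(2u)^s$ and $\pi(1-u):=1-\pi(u)$ for $0\leq u\leq\frac12$. Extend $\pi$ by constants outside $[0,1]$, so that $\pi'$ is Lipschitz on $\R$. For symmetric $\nu$,
\begin{equation}\label{E-pi}
F_{\cS\nu}=\pi\circ F_\nu,\qquad I_{\cS\nu}\circ\pi=\pi'I_\nu,
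\end{equation}
the second identity holding when there is a density.

\smallskip
\noindent$\bullet$ {\bf(Log-concave laws)} We use the following standard facts \cite{B,SW}. For $\mu\in\cL$, the profile $I_\mu$ is concave and $F_\mu$ is log-concave. The class $\cL$ is stable under convolution and, by \eqref{E-pi}, under $\cS$. Its subset $\cL_1$ of laws with variance one is weakly compact, and $c\min(u,1-u)\leq I_\mu(u)\leq C$ on $\cL_1$. Weak convergence in $\cL_1$ implies convergence of moments, and locally uniform convergence of profiles in $(0,1)$ and of densities inside the limiting support.

We call $\mu\in\cL$ \emph{regular} if its density is positive and Lipschitz on $\R$. Regular laws are dense in $\cL_1$, and are stable under $\cS$ and convolution. Their profiles, extended by zero, are $\frac12$-H\"older on $\R$, because $(I_\mu^2)'=2f_\mu'\circ Q_\mu$.

\section{Contraction on log-concave laws}\label{S-contraction}

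\subsection{The backward coupling}
The first lemma is a differential form of Efron's monotonicity theorem \cite{E}. It couples the terms of two sums $t,t'$ at $\ell_1$ distance exactly $|t-t'|$.

\begin{lemma}[Coupling]\label{L-coupling}
Let $X_1,\dots,X_b$ be independent with the same regular law, and let $S$ be their sum. There are a function $\Lambda$ of $(X_i)$, independent of $S$, and maps $\xi_i(t,\Lambda)$ of class $C^1$ in $t$, such that
$$X_i=\xi_i(S,\Lambda),\qquad\sum_i\xi_i(t,\Lambda)=t,\qquad\partial_t\xi_i\geq0.$$
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the densities of $X_1$ and $S-X_1$. Under $\PP_t:=\PP(\,\cdot\,|S=t)$, the density of $X_1$ is $p_t(x)=f(x)g(t-x)/(f*g)(t)$. The function $\Pi(t,x):=\PP_t(X_1>x)$ is $C^1$, and
\begin{equation}\label{E-kappa}
\kappa(t,x):=\partial_t\Pi(t,x)=\operatorname{Cov}_t\big(\mathbf 1_{X_1>x},(\log g)'(t-X_1)\big)\geq0,
\end{equation}
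since both arguments are nondecreasing in $X_1$. The variable $\Lambda_1:=\Pi(S,X_1)$ is uniform and independent of $S$. Define $\xi_1$ by $\Pi(t,\xi_1)=\Lambda_1$, so that $\partial_t\xi_1=\kappa/p_t\geq0$. The remainder $t-\xi_1$ is a conditional quantile of $S-X_1$, so it is nondecreasing by the same argument. We then split $S-X_1$ in the same way, and so on.
\end{proof}

\subsection{The forward inequality}
Let $\mu$ be regular, and let $\nu$ be symmetric with a bounded density. By \eqref{E-pi}, the map $T:=Q_\nu\circ F_\mu$ sends $\cS\mu$ to $\cS\nu$. Apply Lemma \ref{L-coupling} to variables $X_i$ of law $\cS\mu$, and set
$$w_i:=\partial_t\xi_i(S,\Lambda),\qquad U_i:=F_\mu(X_i),\qquad Y_i:=T(X_i),\qquad Y:=\sum_iY_i.$$
The $U_i$ have density $\pi'$, and $Y$ has law $\cR\nu$. Since $w_i\geq0$ and $\sum w_i=1$, the formula
$$K_{\mu,\nu}\psi(u):=\E\Big[\sum_iw_i\,\psi(U_i)\,\Big|\,Y=Q_{\cR\nu}(u)\Big]$$
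defines a Markov kernel on $(0,1)$.

\begin{lemma}[Duality]\label{L-dual}
Almost everywhere on $(0,1)$,
$$\frac{I_{\cR\mu}}{I_{\cR\nu}}\geq K_{\mu,\nu}\Big(\frac{I_\mu}{I_\nu}\Big).$$
\end{lemma}

\begin{proof}
We have $Y=\Theta(S,\Lambda)$, where $\Theta:=\sum_iT(\xi_i)$ is strictly increasing in $t$. Almost surely, $\partial_t\Theta(S,\Lambda)=\sum_iw_i\,(I_\mu/I_\nu)(U_i)$. For a Borel set $A$, the monotone change of variables $y=\Theta(t,\Lambda)$ gives
$$\E[\mathbf 1_A(Y)\,\partial_t\Theta\,|\,\Lambda]\leq\int_Af_{\cR\mu}\big(\Theta^{-1}(y,\Lambda)\big)\,dy=\int_AI_{\cR\mu}\big(\PP(Y\leq y\,|\,\Lambda)\big)\,dy.$$
Here $\Theta^{-1}$ is the generalized inverse, and the inequality discards the singular part of $d\Theta$. We average over $\Lambda$ and use the concavity of $I_{\cR\mu}$. This yields $f_{\cR\nu}(y)\,\E[\partial_t\Theta\,|\,Y=y]\leq I_{\cR\mu}(F_{\cR\nu}(y))$ for almost every $y$.
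\end{proof}

\subsection{Mixing of the backward kernel}
We say that a sequence of symmetric laws with continuous densities $f_n$ is \emph{spread} if it is tight, $\sup_n\Vert f_n\Vert_\infty<\infty$, and $\liminf_n\inf_{[-M,M]}f_n>0$ for all $M$. This property is preserved by $\cS$ and by convolution.

\begin{lemma}[Drift and minorization]\label{L-mix}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is $C_0=C_0(b,s)$ such that $K_{\mu,\nu}V\leq\frac12V+C_0$ for all regular $\mu,\nu$.
\item Let $(\mu^n)$ and $(\nu^n)$ be spread, with $\mu^n$ regular, and let $B\subset(0,1)$ be a compact interval. There are $c_B,C_B>0$ such that, for large $n$ and $u\in B$,
$$c_B\mathbf 1_B(v)\,dv\leq K_{\mu^n,\nu^n}(u,dv)\leq C_B\,dv.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=Q_{\cR\nu}(u)$. For (i), Lemma \ref{L-coupling} applied to the $Y_i$ shows that $U_1$ increases stochastically with $Y$. By H\"older's inequality,
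$$\E[U_1^{-1/2}\,|\,Y=y]\leq\E[U_1^{-1/2}\,|\,Y\leq y]\leq\big(\E U_1^{-3/2}\big)^{1/3}u^{-1/3}.$$
The last expectation is finite because $\pi'(v)\leq Cv$. By symmetry and $w_i\leq1$, we get $K_{\mu,\nu}V\leq CV^{2/3}$, which implies (i).

For (ii), we drop the index $n$. We first show that $w_1\geq c$ when all the $X_i$ lie in a fixed bounded set. Let $t,x$ be bounded. Then $p_t\leq Cf\leq C$ and $c\leq\Pi(t,x)\leq1-c$. By exchangeability,
$$\int_\R\kappa(t,z)\,dz=\partial_t\E_tX_1=\frac1b.$$
Since $\kappa\leq p_t$, tightness gives an $M$ such that $[-M,M]$ carries half of this integral. Hence $\sup\kappa(t,\cdot)\geq1/(4bM)$. By \eqref{E-kappa}, $\kappa(t,\cdot)$ is a nonnegative concave function of $\Pi(t,\cdot)\in(0,1)$. Therefore $\kappa\geq\min(\Pi,1-\Pi)\sup\kappa\geq c$ at $(t,x)$, and $w_1=\kappa/p_t\geq c$.

Now let $u\in B$, so that $y$ is bounded, and let $\tilde f$ be the density of $\cS\nu$. Given $Y=y$, the vector $(U_1,Y_2,\dots,Y_{b-1})$ has density
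$$\frac{\pi'(v)\tilde f(y_2)\cdots\tilde f(y_b)}{\tilde f^{*b}(y)},\qquad y_b:=y-Q_\nu(v)-\sum_{1<i<b}y_i.$$
Its first marginal is bounded, which gives the upper bound. For the lower bound, keep the term $i=1$, and restrict to $v\in B$ and $|y_i|\leq1$ for $1<i<b$. There all the $Y_i$ are bounded, so the above density is at least $c$. Moreover, the $U_i$ stay in a compact subset of $(0,1)$. Thus the $X_i$ are bounded and $w_1\geq c$.
\end{proof}

\subsection{Existence of the fixed point}
We use Harris' theorem in the form of \cite[Theorem 3.1]{HM}. Suppose that a Markov kernel satisfies $KV\leq\frac12V+C_0$, and that $K(u,\cdot)\geq c\,m$ whenever $V(u)\leq5C_0$, for a probability measure $m$. Then $\Vert K\phi\Vert_\alpha\leq q\Vert\phi\Vert_\alpha$, where $\alpha>0$ and $q<1$ depend only on $C_0$ and $c$.

\begin{proof}[Proof of Theorem \ref{T-main}(i)--(ii)]
Let $\hat\cR:\cL_1\to\cL_1$ be $\cR$ followed by normalization of the variance. It is continuous, so the compact sets $\hat\cR^n\cL_1$ decrease to a nonempty compact set $\Omega$ with $\hat\cR\Omega=\Omega$. The map $\cR$ multiplies the radius of the support by $b$, and the standard deviation by at most $\sqrt b$. Hence every law in $\Omega$ has full support.

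Consequently, any sequence of regular laws in $\cL_1$ approaching $\Omega$ is spread. Fix a compact interval $B\supset\{V\leq5C_0\}$ of positive length. Arguing by contradiction with Lemma \ref{L-mix}(ii), we find $c>0$ and an open neighborhood $\mathcal N$ of $\Omega$ in $\cL_1$ such that $K_{\mu,\nu}(u,dv)\geq c\mathbf 1_B\,dv$ for all $u\in B$ and all regular $\mu,\nu\in\mathcal N$.

For such $\mu,\nu$, set $\phi:=\log(I_\mu/I_\nu)$ and $\phi^+:=\log(I_{\cR\mu}/I_{\cR\nu})$. Apply Lemma \ref{L-dual} to $(\mu,\nu)$ and to $(\nu,\mu)$. Jensen's inequality gives
$$K_{\mu,\nu}\phi\leq\phi^+\leq K_{\nu,\mu}\phi\qquad\text{a.e.}$$
Thus $\phi^+=K\phi$ almost everywhere, where each $K(u,\cdot)$ is a convex combination of $K_{\mu,\nu}(u,\cdot)$ and $K_{\nu,\mu}(u,\cdot)$. This kernel satisfies the hypotheses of Harris' theorem. As $\phi^+$ is continuous, we obtain
\begin{equation}\label{E-contr}
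\mathsf D(\cR\mu,\cR\nu)\leq q\,\mathsf D(\mu,\nu).
\end{equation}
The distance $\mathsf D$ is weakly continuous on $\cL_1\times\cL_1$, because $\log I_\mu=o(V)$ at $0$ and $1$, uniformly in $\mu$. So \eqref{E-contr} extends to all $\mu,\nu\in\mathcal N$. Since $\hat\cR^{n}\cL_1\subset\mathcal N$ for large $n$, (ii) follows. Finally, $\operatorname{diam}\Omega\leq q\operatorname{diam}\Omega$, so $\Omega$ is a single point $\mu_*$. This proves (i).
\end{proof}

The density of $\mu_*$ is a convolution of bounded functions of bounded variation, so $\mu_*$ is regular. We write $I_*$ and $Q_*$ for its profile and quantile function.

\section{Main isoperimetric lemma}\label{S-iso}

A set $A\subset\R^2$ is a \emph{down-set} if it is stable under decreasing either coordinate. When $A$ is a half-plane $\{x_1+x_2\leq t\}$, its translates $A+he_1$ and $A+he_2$ coincide. We show that, up to a small error, these half-planes make the intersection of the two translates largest and their union smallest.

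\begin{lemma}[Two-sided isoperimetry]\label{L-iso}
Let $\mu_1,\mu_2$ be regular, $m:=\mu_1\otimes\mu_2$ and $I:=I_{\mu_1*\mu_2}$. There is $C$ such that, for every Borel down-set $A$ and every $h>0$,
\begin{align*}
m\big((A+he_1)\cap(A+he_2)\big)&\leq m(A)+hI(m(A))+Ch^{3/2},\\
m\big((A+he_1)\cup(A+he_2)\big)&\geq m(A)+hI(m(A))-Ch^{3/2}.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $h$ is small. The map $\Psi(u):=F_{\mu_2}(Q_{\mu_2}(u)+h)$ is an increasing homeomorphism of $[0,1]$, with $\Psi(u)\geq u$. It is concave because $f_{\mu_2}(x+h)/f_{\mu_2}(x)$ is nonincreasing.

\step{1}{A discrete inequality}
Let $(p_k)_{k\in\mathbb Z}$ be a positive log-concave probability sequence. Let $v_k:=F_{\mu_2}(t-kh)$, so that $v_{k-1}=\Psi(v_k)$. Let $u_k\in[0,1]$ be nonincreasing, with $\sum p_ku_k=\sum p_kv_k$. We claim that
\begin{equation}\label{E-discrete}
\sum_kp_k\min(\Psi(u_k),u_{k-1})\leq\sum_kp_k\Psi(v_k)\leq\sum_kp_k\max(\Psi(u_k),u_{k-1}).
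\end{equation}

By compactness, the right-hand sum attains its minimum over these sequences $u$. Among the minimizers, choose one that maximizes $\sum kp_ku_k$. Suppose that $u_{k-1}>\Psi(u_k)$ for some $k$. Lower $u_{k-1}$ by $\varepsilon/p_{k-1}$ and raise $u_k$ by $\varepsilon/p_k$, which is admissible for small $\varepsilon$. The term of index $k-1$ does not increase. The term of index $k$ decreases by $\varepsilon p_k/p_{k-1}$, and the next one increases by at most $\varepsilon p_{k+1}/p_k$. By log-concavity we obtain another minimizer, with a larger value of $\sum kp_ku_k$. This is a contradiction.

Hence $u_{k-1}\leq\Psi(u_k)$ for all $k$, and the minimum is $\sum p_k\Psi(u_k)$. Moreover, $u_k\leq v_k$ implies $u_{k-1}\leq v_{k-1}$. So, unless $u=v$, there is $j$ such that
$$u_j\leq u_k\leq v_k\quad(k\leq j),\qquad v_k<u_k\leq u_j\quad(k>j).$$
In particular $0<u_j<1$. In both ranges, concavity gives $\Psi(v_k)-\Psi(u_k)\leq\Psi'(u_j)(v_k-u_k)$. Summing against $p_k$ proves the second inequality in \eqref{E-discrete}.

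For the first one, maximize the left-hand sum over all $u\in[0,1]^{\mathbb Z}$ with the given mean. Choose a maximizer that minimizes $\sum kp_ku_k$. If $u_{k-1}<\Psi(u_k)$, the opposite move is admissible and gives a contradiction. Hence $u_{k-1}\geq\Psi(u_k)$ for all $k$, and the maximum is $\sum p_k\Psi(u_k)$. The preceding crossing argument, with $u$ and $v$ exchanged, proves the claim.

\step{2}{Averaging over lattices}
Let $u(x)$ be the $\mu_2$-measure of the section of $A$ above $x$. It is nonincreasing. The sections of $A+he_1$ and $A+he_2$ are nested half-lines, of measures $u(x-h)$ and $\Psi(u(x))$.

Disintegrate $\mu_1$ along the cosets $z+h\mathbb Z$. The conditional law $\mu_1^z$ has weights proportional to $f_{\mu_1}(z+kh)$, which are log-concave. Since $f_{\mu_1}$ is bounded and unimodal, the distribution functions of $\mu_1^z$ and $\mu_1$ differ by $O(h)$. The same then holds for the integrals of any function of bounded variation.

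Let $G_z$ and $G$ be the distribution functions of $\mu_1^z*\mu_2$ and $\mu_1*\mu_2$, and let $a_z:=\int u\,d\mu_1^z$. We have just seen that
$$|a_z-m(A)|+\Vert G_z-G\Vert_\infty+\Vert G_z'-G'\Vert_\infty\leq Ch.$$
Choose $t$ with $G_z(t)=a_z$, and apply \eqref{E-discrete} to $u_k=u(z+kh)$ and $v_k=F_{\mu_2}(t-z-kh)$. The middle term is
$$G_z(t+h)=a_z+hI(G(t))+O(h^2)=a_z+hI(m(A))+O(h^{3/2}).$$
If $a_z\in\{0,1\}$, both outer sums equal $a_z$ and $I(m(A))=O(h^{1/2})$, so the same bounds hold. Averaging over $z$ concludes the proof, because the average of $a_z$ is exactly $m(A)$.
\end{proof}

\section{Propagation of bounds at finite resolution}\label{S-coarse}

For regular $\mu$ and $r,h>0$, let $\cD_\mu^\pm(r,h,\delta)$ be the set of symmetric laws $\nu$ such that
\begin{equation}\label{E-class}
\pm\left(\frac{F_\nu(y+r)-F_\nu(y)}h-I_\mu(F_\nu(y))\right)\leq\delta\qquad\text{for all }y\in\R.
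\end{equation}
We omit the subscript when $\mu=\mu_*$. The sign $+$ bounds from above the mass of intervals of length $r$, and the sign $-$ bounds it from below. The lower bound puts no condition on the far tails.

\begin{lemma}[Convolution]\label{L-conv}
If $\rho_i\in\cD^\pm_{\mu_i}(r,h,\delta_i)$ for $i=1,2$, then
$$\rho_1*\rho_2\in\cD^\pm_{\mu_1*\mu_2}(r,h,\delta_1+\delta_2+Ch^{1/2}),$$
where $C$ depends only on $\mu_1,\mu_2$.
\end{lemma}

\begin{proof}
Let $T_i:=Q_{\rho_i}\circ F_{\mu_i}$. Let $A$ and $A'$ be the down-sets where $T_1(x_1)+T_2(x_2)$ is at most $y$ and $y+r$, respectively. Fix $x_2$ and set $u:=F_{\rho_1}(y-T_2(x_2))$. The horizontal sections of $A'$ and $A+he_1$ are nested half-lines. Their $\mu_1$-measures are $F_{\rho_1}(y-T_2(x_2)+r)$ and $u+hI_{\mu_1}(u)+O(h^{3/2})$. Vertical sections are analogous.

For the sign $+$, it follows that $m(A'\setminus(A+he_i))\leq h\delta_i+Ch^{3/2}$, and we apply the first inequality of Lemma \ref{L-iso}. For the sign $-$, the same bound holds for $m((A+he_i)\setminus A')$, and we apply the second.
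\end{proof}

Temperature enters as a bounded perturbation. If $\tanh x=\tanh x_1\tanh x_2$ with $x_i\geq0$, then
$$e^{-2x}=\frac{e^{-2x_1}+e^{-2x_2}}{1+e^{-2x_1-2x_2}}.$$
By induction, $\min x_j-\frac12\log s\leq\artanh\prod_{j\leq s}\tanh x_j\leq\min x_j$. Thus $\nu_{n+1}$ and $\cR\nu_n$ can be coupled at distance at most
\begin{equation}\label{E-tau}
\tau:=\frac{b\log s}{2\beta},
\end{equation}
where $\tau=0$ if $\beta=\infty$.

\begin{lemma}[One generation]\label{L-step}
There are $C_1,C_2\geq1$, depending only on $b,s$, with the following property. Set $\delta_+:=1$ and $\delta_-:=1/(2C_1)$. If $\nu_n\in\cD^\pm(r,h,\delta)$ with $h\leq1$, $\delta\leq\delta_\pm$ and $r>2\tau$, then
\begin{align}
\nu_{n+1}&\in\cD^\pm\big(r\mp2\tau,\ \lambda^{-1}(1\pm C_1\delta)h,\ \tfrac12\delta+C_2h^{1/2}\big),\label{E-step}\\
\nu_n&\in\cD^\pm\big(2r,\ 2h,\ \delta+C_2h^{1/2}\big).\label{E-double}
\end{align}
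\end{lemma}

\begin{proof}
Let $u=F_{\nu_n}(y)$. Since $\pi$ is nondecreasing and $\pi'$ is Lipschitz, \eqref{E-pi} gives
$$\pm\left(\frac{F_{\cS\nu_n}(y+r)-F_{\cS\nu_n}(y)}h-I_{\cS\mu_*}(\pi(u))\right)\leq\delta\pi'(u)+Ch.$$
Set $\eta:=1/(4b\lambda)$. The function $\pi'$ vanishes at $0$ and $1$, and $I_{\cS\mu_*}$ is positive in between. Hence $\pi'\leq\eta+C_1I_{\cS\mu_*}\circ\pi$ for some $C_1\geq1$. With $h':=(1\pm C_1\delta)h\geq h/2$, we obtain
$$\cS\nu_n\in\cD^\pm_{\cS\mu_*}(r,h',2\eta\delta+Ch).$$
We apply Lemma \ref{L-conv} $b-1$ times and use $I_{\cR\mu_*}=I_*/\lambda$. This gives $\cR\nu_n\in\cD^\pm(r,h'/\lambda,\frac12\delta+Ch^{1/2})$.

Since $I_*$ is $\frac12$-H\"older, for every $h>0$ we have
\begin{equation}\label{E-mono}
u\leq v\quad\Longrightarrow\quad u+hI_*(u)\leq v+hI_*(v)+Ch^2.
\end{equation}
By \eqref{E-tau}, $F_{\cR\nu_n}(\cdot-\tau)\leq F_{\nu_{n+1}}\leq F_{\cR\nu_n}(\cdot+\tau)$. Apply \eqref{E-class} for $\cR\nu_n$ at the point $y\mp\tau$, and then \eqref{E-mono} with $h'/\lambda$ in place of $h$. This proves \eqref{E-step}. For \eqref{E-double}, apply \eqref{E-class} at $y$ and at $y+r$, and use \eqref{E-mono} together with $I_*(u+O(h))=I_*(u)+O(h^{1/2})$.
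\end{proof}

We iterate this lemma in two ways. The first one works for either sign of $\theta$.

\begin{proposition}[Bounds on densities]\label{P-dens}
Let $\beta=\infty$, and let $\nu_0$ have a bounded density. Let $f_n,F_n$ be the density and the distribution function of $\lambda^{-n}J_n$. Suppose that $\pm(af_m-I_*(F_m))\leq\delta$ on $\R$ for some $m\geq1$, $a>0$ and $\delta<\delta_\pm$. Then there is $a'$ with $|\log(a'/a)|\leq4C_1\delta$ such that
$$\limsup_{n\to\infty}\,\sup_\R\,\pm\big(a'f_n-I_*(F_n)\big)\leq0.$$
\end{proposition}

\begin{proof}
For $n\geq1$, $f_n$ is bounded and continuous. The hypothesis gives $\nu_m\in\cD^\pm(a\lambda^mh,h,\delta+o(1))$ as $h\to0$. Apply \eqref{E-step} $j$ times and let $h\to0$. We get
$$\pm\big(a_jf_{m+j}-I_*(F_{m+j})\big)\leq2^{-j}\delta,\qquad a_j:=a\prod_{i<j}(1\pm C_12^{-i}\delta)^{-1}.$$
It remains to take $a':=\lim a_j$.
\end{proof}

\begin{proposition}[Bounds on limit points]\label{P-lim}
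Let $\lambda>1$. There are $h_0,C_3>0$, depending only on $b,s$, with the following property. Suppose that $\nu_m\in\cD^\pm(r,h,\delta)$ with $h\leq h_0$, $\delta\leq\delta_\pm$ and $r\geq C_3\tau$. Then there is $a>0$ with
$$\big|\log(a\lambda^mh/r)\big|\leq C_3\big(\delta+h^{1/2}+\tau/r\big)$$
such that the following holds. For the sign $+$, every weak limit point $\nu$ of $(\lambda^{-n}\cdot\nu_n)$ satisfies $a\cdot\mu_*\preceq\nu$. For the sign $-$, this sequence is tight and its limit points satisfy $\nu\preceq a\cdot\mu_*$.
\end{proposition}

\begin{proof}
Fix $k$ with $\lambda^k\geq4$. Iterate \eqref{E-step}, and apply \eqref{E-double} after every $k$ generations. This produces parameters with $\nu_{m+j}\in\cD^\pm(r_j,h_j,\delta_j)$. If $r\geq8k\tau$, then $r_j$ grows by a factor at least $3/2$ over each block, so $\sum_j\tau/r_j\leq C\tau/r$.

As long as $\sum_{i<j}\delta_i\leq3$, we have $h_j\leq C2^{-j/k}h$ and $\delta_{j+1}\leq\frac12\delta_j+Ch_j^{1/2}$. Hence $\sum_{i\leq j}\delta_i\leq2\delta+Ch^{1/2}$. For small $h_0$, induction shows that these bounds, as well as $h_j\leq1$ and $\delta_j\leq\delta_\pm$, hold for all $j$. Therefore $h_j\to0$ and $\delta_j\to0$. Doubling leaves $r_j/h_j$ unchanged, so $\lambda^{-m-j}r_j/h_j$ converges to a number $a$ satisfying the stated bound.

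Fix $0<u<v<1$. While $F_{\nu_{m+j}}(y)$ stays in a compact subset of $(0,1)$, a step of length $r_j$ in $y$ increases $Q_*(F_{\nu_{m+j}}(y))$ by at most $(1+o(1))h_j$ for the sign $+$, and by at least that amount for the sign $-$. In the first case the atoms also tend to zero. Counting steps, we find that $\lambda^{-n}(Q_{\nu_n}(v)-Q_{\nu_n}(u))$ is asymptotically at least, respectively at most, $a(Q_*(v)-Q_*(u))$. Since the laws are symmetric, the conclusions follow.
\end{proof}

\section{Convergence to the fixed point}\label{S-conv}

\begin{proof}[Proof of Theorem \ref{T-main}(iii)]
We use the notation $f_n,F_n$ of Proposition \ref{P-dens}.

\step{1}{The gaps in the support close}
Let $\eta_n:=\PP(|J_n|>b^nM)$. Then $\eta_{n+1}\leq b\eta_n^s$, so $\eta_n$ decays doubly exponentially if $M$ is large. Let $v_n:=\E\min(J_n^2,b^{2n}M^2)$. Truncating the branches, which are independent and symmetric, gives
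$$v_{n+1}\leq bv_n+b^{2n+3}M^2\eta_n^s.$$
Thus $v_n=O(b^n)$, and $b^{-n}J_n\to0$ in probability.

By \eqref{E-pi}, $\cS\nu_n$ and $\nu_n$ are mutually absolutely continuous, hence so are $\cS\nu_n$ and $\nu_0^{*b^n}$. The density of $\nu_0*\nu_0$ is continuous and positive at $0$. So the density of $\nu_0^{*N}$ is positive on $[-cN,cN]$ for large $N$. It follows that the continuous density of $\nu_{n+1}$ is positive on $[-cb^n,cb^n]$ for large $n$. The mass of this interval tends to one.

\step{2}{Two-sided bounds}
By Step 1, for some $m\geq1$ the density $f_m$ is bounded below on $\{I_*(F_m)\geq\delta_-/2\}$. So $Af_m\geq I_*(F_m)-\delta_-/2$ for large $A$. Also, $af_m\leq I_*(F_m)+\frac12$ for small $a$. By Proposition \ref{P-dens}, after changing $a$ and $A$,
\begin{equation}\label{E-sandwich}
A^{-1}I_*(F_n)-o(1)\leq f_n\leq a^{-1}I_*(F_n)+o(1)\qquad\text{uniformly on }\R.
\end{equation}
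From now on, let $a\leq A$ be the largest number for which the upper bound holds. We have $F_n(0)=\frac12$, and $\int du/I_*$ diverges at $0$ and $1$. Hence \eqref{E-sandwich} shows that $(\lambda^{-n}\cdot\nu_n)$ is spread.

\step{3}{The upper bound is saturated}
Let $\psi_n:=I_*/I_{\lambda^{-n}\cdot\nu_n}$. By \eqref{E-sandwich} and dominated convergence, $\int_0^1(a-\psi_n)_+\to0$. Apply Lemmas \ref{L-dual} and \ref{L-mix}(ii) with $\mu=\mu_*$. For every compact interval $B\subset(0,1)$ we obtain
$$\inf_B\psi_{n+1}\geq a+c_B\int_B(\psi_n-a)_+-o(1).$$
Suppose that, for some $B$, the integral does not tend to zero. Enlarge $B$ so that $\eta:=\sup_{(0,1)\setminus B}I_*\leq1/(12C_1)$. There is $\varepsilon\in(0,\frac12)$ such that $\inf_B\psi_n\geq a/(1-\varepsilon)$ for infinitely many $n$. Using \eqref{E-sandwich} outside $B$, we get, for one such large $n$,
$$\frac a{1-\varepsilon}f_n\leq I_*(F_n)+3\varepsilon\eta\qquad\text{on }\R.$$
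By Proposition \ref{P-dens}, the upper bound in \eqref{E-sandwich} then holds with $a$ replaced by $ae^{-\varepsilon}/(1-\varepsilon)>a$. This contradicts the choice of $a$.

Thus $\psi_n\to a$ in $L^1_{\rm loc}(0,1)$. For fixed $u$ and large $n$, the $u$-quantile of $\lambda^{-n}J_n$ is $\int_{1/2}^u\psi_n/I_*$. It converges to $aQ_*(u)$, which proves \eqref{E-conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}(iv)]
Since $\lambda>1$, \eqref{E-conv} implies both \eqref{H2} and order. We show that \eqref{E-conv} follows from the finite-size criterion
\begin{equation}\label{E-crit}
\sup_y\PP(y<J_m\leq y+r)\leq h_0\qquad\text{for some }m\text{ and some }r>C_3\tau.
\end{equation}
This criterion follows from \eqref{H2} by subadditivity in $r$. If $\nu_0$ has no atoms, it also holds with $m=0$ for all large $\beta$.

\step{1}{Some limit point is a fixed point}
By \eqref{E-crit}, $\nu_m\in\cD^+(r,h_0,1)$. A bound with the sign $-$ is always available. Indeed, choose $\eta$ such that $I_*\leq\delta_-$ outside $[\eta,1-\eta]$. If $r'$ is large, then $F_{\nu_0}(y)\geq\eta$ implies $F_{\nu_0}(y+r')\geq1-\eta/2$. So $\nu_0\in\cD^-(r',h,\delta_-)$ whenever $h\max I_*\leq\eta/2$.

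By Proposition \ref{P-lim}, the sequence $(\lambda^{-n}\cdot\nu_n)$ is tight. Its limit points satisfy $a\cdot\mu_*\preceq\nu$ for some $a>0$, so they have bounded densities. The set of limit points is closed. It is invariant under $\nu\mapsto\lambda^{-1}\cdot\cR\nu$, because $\cR$ is weakly continuous and $\lambda^{-n}\tau\to0$. By Theorem \ref{T-main}(iii), it contains $\Upsilon\cdot\mu_*$ for some $\Upsilon>0$.

\step{2}{There is no other limit point}
Along a subsequence, the distribution functions of $\lambda^{-n}J_n$ converge uniformly to that of $\Upsilon\cdot\mu_*$. Hence, for each fixed small $h$, there are arbitrarily large $m$ such that $\nu_m\in\cD^\pm(\Upsilon\lambda^mh,h,Ch)$ for both signs. By Proposition \ref{P-lim}, every limit point $\nu$ satisfies
$$(\Upsilon e^{-C\sqrt h})\cdot\mu_*\preceq\nu\preceq(\Upsilon e^{C\sqrt h})\cdot\mu_*.$$
Letting $h\to0$ and using symmetry, we get $\nu=\Upsilon\cdot\mu_*$.

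\step{3}{An even number of branches}
If $b$ is even and $n\geq1$, then $J_n$ has the law of $W-W'$, where $W,W'$ are independent sums of $b/2$ branches. Therefore
$$\sup_y\PP(y<J_n\leq y+1)^2\leq\sup_y\PP(y<W\leq y+1)^2\leq\PP(|J_n|\leq1),$$
and order implies \eqref{H2}.
\end{proof}

\section{Sign of the exponent and phase diagram}\label{S-phase}

We use Birnbaum's theorem \cite{Bi}. Let $(X_i)$ and $(Y_i)$ be two finite families of independent variables with symmetric unimodal densities. If $|X_i|\leq_{\rm st}|Y_i|$ for all $i$, then $|\sum X_i|\leq_{\rm st}|\sum Y_i|$. Here $\leq_{\rm st}$ is the stochastic order.

\begin{proof}[Proof of Theorem \ref{T-phase}]
\leavevmode

\step{1}{Proof of (i)}
Let $X,X_1,\dots,X_s$ be independent with law $\mu_*$. Taking variances in \eqref{E-eig} gives $\lambda^2=b\,\E\min_jX_j^2$.

By log-concavity, $\PP(|X|>x)^s\geq\PP(|X|>sx)$. Equality for all $x$ would force $\mu_*$ to be a Laplace law, and such a law does not solve \eqref{E-eig}. Hence $\lambda^2>b/s^2$.

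Next, the quantile function $Q$ of $|X|$ is convex and unbounded, with $Q(0)=0$. So $Q(u)/u$ is nondecreasing and not constant. Chebyshev's correlation inequality for the measure $3u^2\,du$ gives
$$\lambda^2=b\int_0^1Q(u)^2s(1-u)^{s-1}du<b\int_0^13u^2s(1-u)^{s-1}du=\frac{6b}{(s+1)(s+2)}\leq\frac bs.$$
Since $b=s^{d-1}$, this proves the bounds on $\theta$. For $s=2$, they determine its sign unless $b=3$. That case is Lemma \ref{L-three}.

\step{2}{Monotonicity in the temperature}
We check that \eqref{E-rec} preserves symmetric unimodal densities. A symmetric variable $X$ has such a density if and only if $-\log\tanh|X|$ has a density of the form $g(w)/\sinh w$ with $g$ nondecreasing. Putting two bonds in series adds these new variables. If they correspond to $g_1$ and $g_2$, their sum corresponds to
$$g(w)=\int_0^w\frac{g_1(x)g_2(w-x)\sinh w}{\sinh x\,\sinh(w-x)}\,dx=\int_0^w\big(g_1(x)g_2(w-x)+g_2(x)g_1(w-x)\big)\coth x\,dx,$$
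which is nondecreasing. Convolution also preserves symmetric unimodality.

In particular, the supremum in \eqref{H2} is attained at the centered interval, so order is equivalent to \eqref{H2}. Birnbaum's theorem and induction show that $|\beta J_n|$ increases stochastically with $\beta$. In the same way, writing the temperature explicitly,
\begin{equation}\label{E-dom}
|J_n^\beta|\leq_{\rm st}|J_n^\infty|.
\end{equation}

\step{3}{Proof of (ii)}
By Step 2 and Theorem \ref{T-main}(iv), the finite values of $\beta$ for which the model is ordered form a nonempty half-line, on which \eqref{E-conv} holds. At such a $\beta$, the probability in \eqref{E-crit} tends to zero as $m\to\infty$, for every $r$. Since $\nu_m$ depends continuously on $\beta$, \eqref{E-crit} persists nearby, so the half-line is open.

Finally, set $e_n:=\E\tanh^2(\beta J_n)$. Subadditivity of $|\tanh|$ gives $e_{n+1}\leq b^2e_n^s$. Thus $e_n\to0$ for small $\beta$, and $\beta_c>0$.

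\step{4}{Proof of (iii)}
If $\lambda\leq1$, then $(J_n)$ is tight by \eqref{E-dom} and Theorem \ref{T-main}(iii). Now let $\lambda<1$. The same two facts give $e_n\leq\frac12$ as soon as $\beta\lambda^n\leq c$. Hence $\ell(\beta)\leq C\beta^{1/|\theta|}$ for large $\beta$.

Conversely, fix $n$ and set $r:=(2n+6)\tau$ and $h:=\Vert f_{\nu_0}\Vert_\infty r$. Then $\nu_0\in\cD^+(r,h,1)$. If $\lambda^{-n}h$ is small, we can iterate \eqref{E-step} $n$ times. Indeed, as in Proposition \ref{P-lim}, induction gives
$$h_j\leq C\lambda^{-j}h,\qquad\delta_j\leq1,\qquad\sum_{i\leq j}\delta_i\leq2+C(\lambda^{-n}h)^{1/2}\qquad(j\leq n).$$
So $\PP(|J_n|<3\tau)\leq C\lambda^{-n}h$. Since $3\beta\tau>2$, we conclude that $e_n>\frac12$ whenever $(n+3)\lambda^{-n}\leq c\beta$. Therefore $\ell(\beta)\geq c(\beta/\log\beta)^{1/|\theta|}$ for large $\beta$.
\end{proof}

\appendix

\section{The lattice with three branches}\label{A-three}

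\begin{lemma}\label{L-three}
If $s=2$ and $b=3$, then $\lambda>1$.
\end{lemma}

\begin{proof}
Take $\beta=\infty$ and the triangular law $\PP(|J_0|>x)=(1-x)_+^2$. A branch has density $2(1-|x|)_+^3$, whose Laplace transform is $12z^{-4}(e^z+e^{-z}-2-z^2)$. We cube this expression and invert it. For $x\in[0,1]$ and $y:=1-x$, the result is
\begin{align*}
138600\,\PP(|J_1|>x)={}&(2+y)^{12}-6(1+y)^{12}-396(1+y)^{10}\\
&+15y^{12}+1584y^{10}+35640y^8.
\end{align*}
The right-hand side equals $138600y^2+xR(y)$, where
\begin{align*}
R(y)={}&3694+24238y-64994y^2-1194y^3+39396y^4+36228y^5\\
&+6660y^6-20268y^7+2502y^8-1018y^9+38y^{10}-10y^{11}.
\end{align*}
On $[0,1]$, the last four terms have a nonnegative sum. The terms of degrees $5$ to $7$ add up to at least $22000y^5$. Hence
$$R(y)>(24000y+39000y^4)+(3600+22000y^5)-66188y^2.$$
By the arithmetic-geometric mean inequality, the two brackets are at least
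$$3(12000^2\cdot39000)^{1/3}y^2\geq53000y^2,\qquad5(1200^3\cdot11000^2)^{1/5}y^2\geq14000y^2.$$
So $R>0$ on $[0,1]$, and $\PP(|J_1|>x)\geq(1-x)^2+cx$ there. As $J_1$ has a bounded density, it follows that $\lambda_0|J_0|\leq_{\rm st}|J_1|$ for some $\lambda_0>1$. By Birnbaum's theorem and homogeneity, $\lambda_0^n|J_0|\leq_{\rm st}|J_n|$ for all $n$. Theorem \ref{T-main}(iii) then gives $\lambda\geq\lambda_0$.
\end{proof}

\end{document}
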